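\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\re}{Re}

\title{The Pe{\l}czy\'nski conjecture up to isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We count Auerbach bases up to isometry. A real or complex Banach space of dimension $n$ which is not Euclidean has at least $n$ pairwise non-isometric Auerbach bases, and this bound is attained in every dimension. Among the real spaces whose unit ball is not a body of revolution, the smallest possible number is $n^2/2+O(n)$. The proofs combine Lusternik--Schnirelmann theory with a description of the isometry groups for which the number is finite.
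\end{abstract}
\maketitle

\section{Introduction}

A basis of a finite dimensional Banach space $X$ is an \emph{Auerbach basis} if its vectors and its coordinate functionals all have norm one. We do not distinguish bases which agree up to order and unimodular factors. Two bases are \emph{isometric} if a linear isometry of $X$ carries one to the other. Let $N(X)$ be the number of isometry classes of Auerbach bases. If $X$ is Euclidean, that is, an inner product space, then $N(X)=1$. Knowles and Cook asked whether the converse holds, and Plichko \cite{Pl} proved that it does for real spaces (cf.\ the survey \cite[6.2]{MSW}).

Pe{\l}czy\'nski conjectured that there are always at least $n=\dim X$ Auerbach bases. Weber and Wojciechowski \cite{WW} proved this with the bound $n(n-1)/2+1$. For smooth real norms the same bound had been found by Blagojevi\'c and Karasev \cite[Cor.~3.5]{BK}, and refinements in low dimensions are given in \cite{GJM}. These theorems count all the bases in an orbit of the isometry group. When that group is large, they hold for a trivial reason and give no information about $N(X)$. To our knowledge, Plichko's inequality $N(X)\ge2$ has remained the best general bound for non-Euclidean spaces. We find the optimal one, which turns out to be Pe{\l}czy\'nski's number.

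We call $X$ a \emph{space of revolution} if, in suitable linear coordinates, the norm depends only on $|x_1|$ and $|x_2|^2+\dots+|x_n|^2$.

\begin{theorem}\label{main}
1) Every non-Euclidean real or complex Banach space of dimension $n\ge2$ satisfies $N(X)\ge n$. Over both fields equality occurs for every $n$.

2) There is $n_0$ such that every real Banach space of dimension $n\ge n_0$ which is not a space of revolution satisfies
$$N(X)\ge \tfrac12(n-2)(n-3)+2.$$

3) For every $n\ge4$ there is a real Banach space of dimension $n$, not of revolution, with $N(X)=\lfloor n^2/2\rfloor$.
\end{theorem}

No smoothness or strict convexity is assumed. Thus, with a single family of exceptions, the leading term of the bound of \cite{WW} survives the identification of isometric bases, and in this count it is optimal. Part 3) is also true for $n=3$, since Maiti and Sain \cite{MS} showed that $N(\ell_p^3)=4$ for $1<p<\infty$, $p\ne2$.

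As in \cite{WW}, there is a consequence for bodies without a center of symmetry.

\begin{corollary}\label{diam}
A convex body in $\R^n$ which is not an ellipsoid has $n$ systems of conjugate affine diameters, no two of which are related by an affine automorphism of the body.
\end{corollary}

Auerbach bases are critical points of the volume. The difficulty is that a single critical orbit may carry most of the cohomology of the flag variety, so the usual estimate collapses. We overcome it by showing that finiteness of $N(X)$ is a strong restriction on the isometry group. Auerbach bases can be chosen independently in the eigenspaces of an isometric involution, and this forces the group to split into a product.

Section \ref{bases} contains the splitting principle and Section \ref{flags} the topological estimates. In Section \ref{blocks} we isolate the subspace on which the norm is rotation invariant, and construct bases in different positions with respect to it. Its complement is studied in Sections \ref{real} and \ref{complex}. The lower bounds are proved in Section \ref{estimates} and the extremal examples are given in Section \ref{examples}. The Appendix recalls the proof of the Lusternik--Schnirelmann theorem in the form we need. For standard facts on compact Lie groups we refer to \cite{BtD}.

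\section{Bases and isometries}\label{bases}

Let $G=\Iso(X)$ and let $H=\Iso_0(X)$ be its identity component. We fix a $G$-invariant inner product, with Euclidean norm $|\cdot|$. An operator on a subspace is always extended by the identity on the orthogonal complement.

Let $Z(X)$ be the manifold of ordered $n$-tuples of independent lines. Let $\A(X)\subset Z(X)$ consist of the tuples spanned by Auerbach bases. We say that $X$ has \emph{finite type} if $N(X)<\infty$, or equivalently if $H$ has finitely many orbits in $\A(X)$. Only such spaces matter for the lower bounds.

The \emph{volume} of a basis is the modulus of its determinant. Let $\nu(X)$ be the number of different volumes of Auerbach bases, with $\nu(0)=1$. Isometries preserve volume, so $\nu(X)\le N(X)$.

\begin{lemma}\label{path}
Let $X$ be real and of finite type. If two ordered Auerbach bases are joined by a path of Auerbach bases, then the linear map taking the first to the second belongs to $H$.
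\end{lemma}

\begin{proof}
The ordered Auerbach bases form a finite union of disjoint compact $H$-orbits in $X^n$. A path stays in one of them.
\end{proof}

\begin{lemma}\label{split}
Let $A\subset G$ be a closed subgroup which is diagonalizable over the ground field, and let $X=\bigoplus V_\chi$ be the decomposition into its joint eigenspaces.

\noindent(i) A union of Auerbach bases of the spaces $V_\chi$ is an Auerbach basis of $X$, and
$$\nu(X)-1\ge\sum_\chi\big(\nu(V_\chi)-1\big).$$

\noindent(ii) If a subgroup $K\subset G$ has finitely many orbits in $\A(X)$, then the centralizer of $A$ in $K$ has finitely many orbits in $\prod\A(V_\chi)$.

\noindent(iii) If $X$ is real and of finite type, then each $V_\chi$ has finite type and $\Iso_0(V_\chi)\subset H$.
\end{lemma}

\begin{proof}
The projection onto $V_\chi$ is $\int_A\overline{\chi(a)}\,a\,da$, so it has norm one. Composing coordinate functionals with these projections gives the first claim. The logarithms of volumes add, and the sum of two sets of $p$ and $q$ real numbers has at least $p+q-1$ elements. This proves (i).

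An element of $K$ which takes one point of $\prod\A(V_\chi)$ to another preserves every $V_\chi$, and hence commutes with $A$. This proves (ii) and the first claim of (iii). For the second claim, apply a path in $\Iso_0(V_\chi)$ to the part of a basis lying in $V_\chi$, keep the other parts fixed, and use Lemma \ref{path}.
\end{proof}

\section{Flag varieties}\label{flags}

We call a function $\Phi$ on a manifold \emph{admissible} if it is locally Lipschitz and all the sets $\{\Phi\ge c\}$ are compact. A point is \emph{critical} if the generalized gradient of Clarke \cite{Cl} at this point contains zero. The basic example is
$$\Phi_X=\log|\det(x_1,\dots,x_n)|-\sum_i\log\|x_i\|$$
on $Z(X)$. The derivative of the first term with respect to $x_i$ is $\re x_i^*$. At a critical point it is therefore a subgradient of $\|\cdot\|/\|x_i\|$ at $x_i$, which means that $\|x_i^*\|\,\|x_i\|=1$. So the critical points lie in $\A(X)$, and $\Phi_X$ has at most $\nu(X)$ critical values.

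We use the following classical principle. Cohomology has coefficients in a field.

\begin{theorem}\label{LS}
Let $\Phi$ be an admissible function on $M$ with critical values $c_1>\dots>c_l$. Assume that the critical set $C_j$ at level $c_j$ is a finite disjoint union of compact submanifolds. If $\alpha_j\in H^*(M)$ restricts to zero on $C_j$ for every $j$, then $\alpha_1\cdots\alpha_l=0$.
\end{theorem}

Let $\dim V=b$. Gram--Schmidt orthogonalization is a deformation retraction of $Z(V)$ onto the flag variety $Fl(V)$, and it commutes with Euclidean isometries. Let $\xi_i$ be the characteristic class of the $i$-th tautological line bundle. We take $w_1$ and coefficients $\Z_2$ in the real case, and $c_1$ and rational coefficients in the complex case. It is classical that the $\xi_i$ generate the cohomology, that $\xi_i^b=0$, and that some monomial of length $\binom b2$ is nonzero. Put
$$\beta(b)=\binom{b-1}2+2.$$
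For $b\ge4$ we have
\begin{equation}\label{beta}
\binom b2+1\ \ge\ \beta(b)\ \ge\ \max\{b+1,\ b^2/4\}.
\end{equation}

\begin{proposition}\label{values}
Let $V$ be real of dimension $b$ and let $K\subset O(V)$ be closed and connected. Let $\Phi$ be a $K$-invariant admissible function on $Z(V)\times(0,\infty)^s$, $s\geq0$, with finitely many critical orbits.

\noindent(i) If $K$ is trivial, then $\Phi$ has at least $\binom b2+1$ critical values.

\noindent(ii) If $-I$ belongs to $K$ and is its only involution, and $\dim K<b-1$, then $\Phi$ has at least $\beta(b)$ critical values.
\end{proposition}

\begin{proof}
Part (i) is immediate from Theorem \ref{LS}.

In (ii), an element of $K$ fixing $b$ independent lines has square $I$. Hence $K/\{\pm I\}$ acts freely, and $\Phi$ descends to a function with finitely many critical points. Its domain is homotopy equivalent to the closed manifold $Q=Fl(V)/K$.

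The tensor product of two tautological bundles descends to $Q$, and so do the classes $\eta_i=\xi_i+\xi_b$. The top class of $Fl(V)$ is a polynomial in the $\eta_i$ and $\xi_b$, and $\xi_b^b=0$. Therefore some monomial in the $\eta_i$ of length $\binom b2-(b-1)=\binom{b-1}2$ is nonzero on $Fl(V)$, hence on $Q$. Its degree is less than $\dim Q=\binom b2-\dim K$. By Poincar\'e duality it has a nonzero product with one more class of positive degree. Now apply Theorem \ref{LS}.
\end{proof}

\section{Rotation blocks}\label{blocks}

For a subspace $R$ let $U(R)$ denote its orthogonal or unitary group.

\begin{definition}
A \emph{rotation block} is a subspace $R\subset X$ with $\dim R\ge2$ and $U(R)\subset G$.
\end{definition}

For this it is enough that the isometries which fix $R^\perp$ pointwise act transitively on the Euclidean sphere of $R$.

\begin{proposition}\label{oneblock}
A space of finite type has at most one maximal rotation block.
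\end{proposition}

\begin{proof}
Let $R$ be a maximal block and let $\sigma\in G$ be the reflection along a vector $v$. Suppose that $v\notin R\cup R^\perp$. Then $R$ and $\sigma R$ are different hyperplanes in the span of $R$ and $v$, which has dimension at least three. The groups $U(R)$ and $U(\sigma R)$ generate a group transitive on the sphere of this span, contrary to maximality. It follows that every block lies in $R$ or in $R^\perp$. So the maximal blocks are mutually orthogonal, and $H$ preserves each of them.

Suppose that $R_1\ne R_2$ are maximal blocks. Choose two-dimensional subspaces $P_i\subset R_i$ and put $V=P_1\oplus P_2$. Maximize $|p|\,|q|$ over the points $(p,q)$ of the unit ball of $V$. Rescale the inner products of $P_1$ and $P_2$ so that $|p|^2=|q|^2=1/2$ at a point of maximum. By symmetry, every $x=(p,q)$ with these lengths is a point of maximum. The derivative of $\log(|p|\,|q|)$ at $x$ is $2\re\langle\cdot,x\rangle$, so both $x$ and the functional $\langle\cdot,x\rangle$ on $V$ have norm one. Thus every orthonormal basis consisting of such vectors is an Auerbach basis of $V$.

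Identify $P_1$ with $P_2$ and take any two orthonormal bases $e_1,e_2$ and $u_1,u_2$ of this plane. Then
$$\tfrac1{\sqrt2}(e_1,e_1),\quad\tfrac1{\sqrt2}(e_2,e_2),\quad\tfrac1{\sqrt2}(u_1,-u_1),\quad\tfrac1{\sqrt2}(u_2,-u_2)$$
is such a basis. Since $-I_V\in G$, it extends to an Auerbach basis of $X$ by Lemma \ref{split}. The angle between the projections of the first and third lines onto $R_1$ is $H$-invariant and takes a continuum of values. So $X$ is not of finite type.
\end{proof}

From now until the end of Section \ref{estimates}, $X$ is a non-Euclidean space of finite type. Let $R$ be its maximal rotation block, or $R=0$ if there is none. We write
$$X=R\oplus W,\qquad W=R^\perp,\qquad m=\dim R,\qquad k=\dim W\ge1.$$
Both summands are $G$-invariant. Hence $H$ is the product of the identity component of $U(R)$ and a connected group $H_W$ acting on $W$. By Lemma \ref{split}(ii), $H_W$ has finitely many orbits in $\A(W)$.

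Let $a=(a_1,\dots,a_k)$ be positive integers with $\sum a_i\le n$. A basis has \emph{shape} $a$ if $n-\sum a_i$ of its vectors lie in $R$, and the remaining ones project onto $k$ independent lines of $W$ with multiplicities $a_1,\dots,a_k$. The shape, taken up to order, is an isometry invariant. We produce bases of every shape by an explicit form of the principle of symmetric criticality \cite{Pa}.

Assume $R\ne0$ and fix $e\in R$ with $|e|=1$. Represent a point of $Z(W)$ by vectors $w_i$ with $|w_i|=1$. Let $\rho_i>0$ be a further variable when $a_i>1$, and put $\rho_i=0$ when $a_i=1$. The function
$$\Phi_a=\log|\det(w_1,\dots,w_k)|+\sum_{a_i>1}(a_i-1)\log\rho_i-\sum_i a_i\log\|w_i+\rho_ie\|$$
does not depend on the representatives and is $H_W$-invariant. It is admissible, because for $a_i>1$ the ratio $\rho^{a_i-1}/\|w+\rho e\|^{a_i}$ tends to zero, uniformly in $w$, as $\rho\to0$ or $\rho\to\infty$.

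\begin{proposition}\label{shape}
Each critical point of $\Phi_a$ gives an Auerbach basis of shape $a$ and volume $C_a\exp\Phi_a$, where $C_a>0$ does not depend on the point. In particular every shape occurs. Moreover $\Phi_a$ has finitely many critical $H_W$-orbits.
\end{proposition}

\begin{proof}
Let $w_i^*$ be the coordinate functionals of $(w_i)$, extended by zero on $R$. Put $v_i=w_i+\rho_ie$ and
$$f_i=\frac1{a_i}\,w_i^*+\frac{a_i-1}{a_i\rho_i}\,\langle\cdot,e\rangle,$$
omitting the second term if $a_i=1$. The formula for $\Phi_a$ makes sense, and is homogeneous of degree zero, when $v_i$ varies in $X$, with $w_i$ its component in $W$ and $\rho_i$ the length of its component in $R$. If $a_i=1$ we let $v_i$ vary in $W$ only. The derivative of the first two terms with respect to $v_i$ is $a_i\re f_i$. Hence $\|f_i\|\,\|v_i\|=1$ at a critical point. For $a_i=1$ we use here that the projection onto $W$ has norm one.

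Since $\sum(a_i-1)\le m$, we can fix mutually orthogonal subspaces of $R$ of dimensions $a_i-1$. For $a_i>1$ choose in the $i$-th of them a regular simplex of Euclidean unit vectors $e_{i1},\dots,e_{ia_i}$, so that $\langle e_{is},e_{it}\rangle=-1/(a_i-1)$ for $s\ne t$. Substituting $e_{is}$ for $e$ gives vectors $v_{is}$ and functionals $f_{is}$ with unchanged norms. We have $f_{is}(v_{is})=1$ and $f_{is}(v_{it})=1/a_i-1/a_i=0$ for $s\ne t$. The pairings for different $i$ vanish as well. Add an orthonormal basis of the rest of $R$ and normalize all the vectors. The projection onto $R$ has norm one, so the result is an Auerbach basis. The volume formula follows by computing its determinant.

A point of maximum of $\Phi_a$ is critical. Finally, if two of the constructed bases lie in one $H$-orbit of $\A(X)$, then they have the same numbers $\rho_i$, and their lines $w_i$ are related by an element of $H_W$.
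\end{proof}

\section{The real case}\label{real}

\begin{theorem}\label{structure}
Let $X$ be real. There is an orthogonal decomposition $W=W_0\oplus W_1\oplus\dots\oplus W_r$, whose summands are permuted by $G$, such that
$$H=SO(R)\times H_1\times\dots\times H_r,\qquad H_j=\Iso_0(W_j).$$
The group $\Iso_0(W_0)$ is trivial. For $j\ge1$ the group $H_j$ is a circle or $SU(2)$, its only involution is $-I_{W_j}$, and
$$\dim W_j\ge4,\qquad\dim H_j<\dim W_j-1.$$
\end{theorem}

\begin{proof}
By Lemma \ref{split}(iii), $W$ has finite type and $H_W=\Iso_0(W)$. Let $T$ be a maximal torus of $H_W$ and let $E=\{t\in T:t^2=I\}$. Let $W_0$ be the fixed space of $E$ and $W_1,\dots,W_r$ its other joint eigenspaces.

\emph{The torus splits.} The restriction $T_j$ of $T$ to $W_j$ lies in $\Iso_0(W_j)$, hence in $H_W$ by Lemma \ref{split}(iii). The torus $\prod T_j$ contains $T$, so it equals $T$. An involution of $T_j$ therefore belongs to $E$ and is scalar on $W_j$. It follows that $T_0$ is trivial and that, for $j\ge1$, $T_j$ is a circle containing $-I_{W_j}$. Let $\omega_j$ generate the characters of $T_j$. The weights of $W_j\otimes\C$ are the $c\,\omega_j$, where $c$ runs through a set of odd integers with greatest common divisor one.

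\emph{The numbers $|c|$ are not all equal.} Otherwise they equal $1$, and the action of $T_j$ makes $W_j$ a complex Banach space. Let $x_1,\dots,x_l$ be a complex Auerbach basis of it. For every $\theta$ the vectors
$$e^{i\theta}x_1,\ ie^{i\theta}x_1,\ x_2,\ ix_2,\ \dots,\ x_l,\ ix_l$$
form a real Auerbach basis. By Lemma \ref{path} the group $\Iso_0(W_j)\subset H$ contains a circle fixing a subspace of codimension two. This gives a rotation block inside $W$, contrary to Proposition \ref{oneblock}. In particular $\dim W_j$ is an even number not less than $4$.

\emph{The group $H_W$ preserves every $W_j$.} We use the invariant inner product on the Lie algebra given by the trace form of $W$. In it the $\omega_j$ are mutually orthogonal. Suppose that a root vector takes a vector of weight $a\,\omega_j\neq0$ to a nonzero vector outside $W_j\otimes\C$. The root is then $\alpha=\lambda-a\,\omega_j$, where $\lambda$ is zero or a nonzero multiple of some $\omega_l$, $l\ne j$. No weight $c\,\omega_j$ of $W_j$ is orthogonal to $\alpha$, so one of
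$$c\,\omega_j\pm\alpha=(c\mp a)\,\omega_j\pm\lambda$$
is a weight. Its coefficient at $\omega_j$ is even, hence zero. Thus $|c|=|a|$ for all $c$, which we have excluded.

By Lemma \ref{split}(iii) we now have $H_W=\prod_{j\ge0}\Iso_0(W_j)$, and $T_j$ is a maximal torus of the $j$-th factor. So the factor with $j=0$ is trivial and the others have rank one. Every involution of $H_j$ is conjugate into $T_j$, hence equals $-I_{W_j}$. Therefore $H_j$ is a circle or $SU(2)$. If $\dim W_j=4$ it is a circle, because the faithful action of $SU(2)$ on $\R^4$ has weights $\pm1$. This gives the inequality for $\dim H_j$.

Finally, $E$ is the set of all elements of $H_W$ with square $I$. It is therefore normal in $G$, and $G$ permutes its eigenspaces in $W$.
\end{proof}

We call the nonzero $W_j$ the \emph{pieces} of $W$. They have finite type by Lemma \ref{split}(iii). Proposition \ref{values} gives $\nu(W_0)\ge\dim W_0$, and $\nu(V)\ge\beta(\dim V)$ for every piece $V$ of dimension at least four. With (\ref{beta}) and Lemma \ref{split}(i) we obtain

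\begin{corollary}\label{realW}
If $V$ is a sum of pieces, then $\nu(V)\ge\dim V$. In particular $\nu(W)\ge k$.
\end{corollary}

\section{The complex case}\label{complex}

\begin{proposition}\label{complexW}
If $X$ is complex, then $\nu(W)\ge k$.
\end{proposition}

\begin{proof}
Put $K=H_W$ and fix a maximal torus $T$. The group $K$ contains no $SU(R')$ with $\dim R'\ge2$, since $R'$ would be a rotation block inside $W$.

\emph{Step 1. For each root $\alpha$, the weights of $W$ not orthogonal to $\alpha$ lie on one line parallel to $\alpha$.}
Let $A$ be the identity component of $\ker\alpha\subset T$. The eigenspaces of $A$ correspond to lines parallel to $\alpha$. Its centralizer is $A\cdot K_\alpha$, where $K_\alpha$ is simple of dimension three, and $A$ is scalar on each eigenspace. By Lemma \ref{split}(ii) the product $\prod\A(V_\chi)$ has dimension at most three. If $K_\alpha$ acts nontrivially on $V_\chi$, then it fixes no point of $Z(V_\chi)$, so its orbits in $\A(V_\chi)$ have dimension at least two. This can happen for only one $\chi$.

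\emph{Step 2. The simple factors.}
For a simple factor $S$ of $K$ let $W_S$ be the sum of the irreducible $K$-submodules on which $S$ acts nontrivially. Two different factors cannot act nontrivially on the same irreducible submodule. Indeed, its highest weight would be non-orthogonal to a root $\alpha$ of the first and to a root $\alpha'$ of the second, and its reflection along $\alpha'$ would violate Step 1. So the spaces $W_S$ are mutually orthogonal.

Let $S$ have rank at least two. Consider the orbit, under the Weyl group of $S$, of the highest weight of an irreducible summand of $W_S$. By Step 1 each reflection moves at most two points of this orbit. A transitive group generated by transpositions is the full symmetric group, so the orbit is a regular simplex whose edges are parallel to the roots. Hence $S$ is of type $A_{l-1}$ with $l\ge3$, and in the usual notation the orbit consists of the points $a e_i$, for some integer $a\neq0$. After dualizing we may take $a>0$. If $a>1$, the weights $ae_1$ and $(a-1)e_1+e_3$ violate Step 1 for $\alpha=e_1-e_2$. So each summand has weights $\chi+e_i$ or weights $\chi-e_i$, where $\chi$ is central. Its line for $e_1-e_2$ meets the orthogonal hyperplane at $\chi\pm\frac12(e_1+e_2)$. By Step 1, both $\chi$ and the sign are the same for all summands. Therefore $W_S\simeq\C^l\otimes\C^b$, and $b\ge2$ because $K$ does not contain $SU(W_S)$.

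For the same reason $\dim W_S\ge3$ when $S$ has rank one.

\emph{Step 3. Removing the factors of higher rank.}
Apply Lemma \ref{split} to the maximal torus of the product of the factors of rank at least two. Its eigenspaces are its fixed space $W'$ and the weight spaces $V\simeq\C^b$ found in Step 2. Its centralizer is generated by $T$ and the factors of rank one, and acts on each such $V$ by scalars. Hence $\A(V)$ is finite.

We claim that $\nu(V)\ge b+1$. For $b\ge3$, Theorem \ref{LS} gives $\nu(V)\ge\binom b2+1$. For $b=2$ we apply it with coefficients $\Z_2$ to the manifold of unordered pairs of lines, which is homotopy equivalent to $\R P^2$, and get $\nu(V)\ge3$. By Lemma \ref{split}(i) it remains to prove that $\nu(W')\ge k'=\dim W'$.

\emph{Step 4. The factors of rank one.}
Let $K'$ be the image of the centralizer in $U(W')$. It has finitely many orbits in $\A(W')$. It has $r$ simple factors, all of rank one, and $3r\le k'$. The stabilizer $\Gamma$ of a point of $Z(W')$ is abelian, so its identity component $\Gamma_0$ lies in a maximal torus $T'$. Characters of $\Gamma_0$ extend to $T'$. Therefore on the finite cover $K'/\Gamma_0$ of the orbit, the tautological bundles are pulled back from $K'/T'=(S^2)^r$. So any product of $r+1$ rational classes $\xi_i$ vanishes on every orbit, and Theorem \ref{LS} gives
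$$(r+1)\,\nu(W')>\binom{k'}2.$$
This suffices if $r=0$. It also suffices if $k'\ge4$, for then $r+1\le k'/2$.

There remains the case $k'=3$, $r=1$. Here $K'$ acts on $Z(W')$ through the irreducible representation of $SO(3)$. The bases with infinite stabilizer in $SO(3)$ are the eigenbases of its maximal tori, and they all have the same volume. The other orbits are covered by $S^3$, so the $\xi_i$ vanish on them. Hence every product of $\nu(W')+1$ classes $\xi_i$ is zero, which gives $\nu(W')\ge3$.
\end{proof}

\section{The lower estimates}\label{estimates}

\begin{proof}[Proof of the inequality in Theorem \ref{main}, 1)]
Join Auerbach bases of $W$ to a fixed Auerbach basis of $R$. By Corollary \ref{realW} and Proposition \ref{complexW} this gives at least $k$ classes, each with $m$ vectors in $R$. For $j=1,\dots,m$, Proposition \ref{shape} gives a basis of shape $(j+1,1,\dots,1)$, which has $m-j$ vectors in $R$. Hence $N(X)\ge k+m=n$.
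\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, 2)]
Since $X$ is not a space of revolution, $k\ge2$. We must show that $N(X)\ge\beta(n-1)$ for large $n$.

\emph{Case 1: $k=2$.} By Theorem \ref{structure} the group $H_W$ is trivial. By Propositions \ref{values}(i) and \ref{shape}, each shape occurs with at least two volumes. There are $\sum_{s=2}^n\lfloor s/2\rfloor=\lfloor n^2/4\rfloor$ shapes up to order. So for all $n\ge4$
\begin{equation}\label{two}
N(X)\ge2\lfloor n^2/4\rfloor=\lfloor n^2/2\rfloor.
\end{equation}

\emph{Case 2: $k\ge3$ and $m\ge n/20$.} Up to order there are at least $\frac16\binom{m+3}3$ shapes $(a_1,a_2,a_3,1,\dots,1)$. This number is cubic in $n$.

\emph{Case 3: $m<n/20$ and every piece has dimension at most $9n/10$.} Let $b_1\ge b_2\ge\dots$ be the dimensions of the pieces, omitting $W_0$ if its dimension is less than four. For large $n$ we have $\sum_{s\ge2}b_s\ge n/21$. Since $\sum_{s=2}^n1/s\le\log n$, there is $s\ge2$ with
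$$s\,b_s\ge \frac n{21\log n}.$$
Each of the first $s$ pieces has at least $q=\beta(b_s)\ge\max\{5,b_s^2/4\}$ classes of Auerbach bases. Choose bases in these pieces freely, and fix bases in the other pieces and in $R$. As $G$ permutes the pieces, the multiset of isometry types of the pairs (piece, basis) is an isometry invariant of the union. A family of $t$ mutually isometric pieces yields at least $\binom{q+t-1}t$ multisets. Non-isometric families contribute independently, and $\binom{q+t-1}t\binom{q+t'-1}{t'}\ge\binom{q+t+t'-1}{t+t'}$. Thus
$$N(X)\ge\binom{q+s-1}s\ge\frac1{24}\,(qs^2)^{6/5}.$$
The last inequality is clear for $s=2$. For $s\ge3$ the binomial coefficient is at least $q^3/6$ and at least $s^4/24$, and we take the geometric mean with weights $2/5$ and $3/5$. Hence $N(X)\ge c\,(n/\log n)^{12/5}$ with an absolute constant $c>0$.

\emph{Case 4: some piece $V$ has dimension $b>9n/10$.} This piece is $G$-invariant. If $b\ge n-1$, then $N(X)\ge\nu(V)\ge\beta(n-1)$. If $b\le n-2$ we show that $N(X)\ge2\beta(b)$, which exceeds $\beta(n-1)$ for large $n$.

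If $R=0$, then $\nu(V^\perp)\ge2$ by Corollary \ref{realW}. For a union of bases of $V$ and $V^\perp$, the volumes of the two parts are separate isometry invariants, and we are done.

If $R\ne0$, consider $R\oplus V$. It is an eigenspace of an involution, so by Lemma \ref{split}(iii) it has finite type and its maximal rotation block is $R$. By Propositions \ref{values} and \ref{shape}, each of the shapes $(1,\dots,1)$ and $(2,1,\dots,1)$ occurs in it with at least $\beta(b)$ volumes. Complete these bases by a fixed Auerbach basis of the remaining pieces. The two families differ in the number of vectors lying in $R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{diam}]
Let $D$ be the body. By an observation of Sobczyk (cf.\ \cite{WW}), each Auerbach basis for the unit ball $D-D$ gives the directions of a system of conjugate affine diameters of $D$. The linear parts of the affine automorphisms of $D$ form a compact group $L$ preserving $D-D$. If $D-D$ is not an ellipsoid, Theorem \ref{main} applies. Otherwise we may assume that it is the Euclidean ball, so every orthogonal frame occurs. If $L$ had finitely many orbits of frames, it would have dimension $\binom n2$ and contain $SO(n)$. Then $D$ would be a ball.
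\end{proof}

\section{Extremal examples}\label{examples}

Let $R\oplus W$ be an orthogonal decomposition of a Euclidean space, where now $R$ may have any dimension. Denote by $z$ the component of $x$ in $W$. Both examples have a smooth unit ball of the form
$$|x|^2+p(z)\le1,$$
where $p$ is homogeneous of degree four. Put $g=\frac12\nabla p$. The normal at a boundary point is $x+g(z)$, and $\langle z,g(z)\rangle=2p(z)$. Hence $x_1,\dots,x_n$ is an Auerbach basis exactly when
\begin{equation}\label{auer}
\langle x_j,\,x_i+g(z_i)\rangle=c_i\,\delta_{ij},\qquad c_i=1+p(z_i).
\end{equation}
We draw three consequences.

First, the $z_i$ determine the Gram matrix of the components in $R$. So they determine the basis up to $U(R)$, which consists of isometries.

Second, the positive operator $S=\sum c_i^{-1}\langle\cdot,x_i\rangle x_i$ maps $x_j+g(z_j)$ to $x_j$. Thus $\Lambda=S^{-1}-I$ is self-adjoint with range in $W$. It therefore vanishes on $R$, and
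\begin{equation}\label{mult}
g(z_i)=\Lambda z_i\qquad\text{for all } i.
\end{equation}

Third, expanding $y\in W$ in the basis and projecting onto $W$ gives
\begin{equation}\label{frame}
y=\sum_i c_i^{-1}\langle y,\,z_i+g(z_i)\rangle\,z_i.
\end{equation}

\begin{example}
Over either field let $\dim W=1$ and $p(z)=|z|^4$. The space is not Euclidean, and $g(z)=2|z|^2z$. By (\ref{mult}) all nonzero $z_i$ have the same modulus $\tau$, and we may assume that they equal $\tau$. If there are $a$ of them, then (\ref{frame}) reads
$$(2a-1)\tau^4+a\tau^2=1,$$
which determines $\tau$. So there is at most one class for each $a=1,\dots,n$. This completes the proof of Theorem \ref{main}, 1).
\end{example}

\begin{example}
Let the field be real and $n\ge4$. Let $W=\R^2=\C$ and $p(z)=\varepsilon\re z^4$, so that $g(z)=2\varepsilon\bar z^3$. For small $\varepsilon>0$ the function $|x|^2+p(z)$ is convex on $|x|\le2$, and we take the part of the sublevel set lying there. We show that $N(X)=\lfloor n^2/2\rfloor$ if $\varepsilon$ is small enough.

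Write $\Lambda z=2\varepsilon(\lambda z+\mu\bar z)$ with $\lambda\in\R$ and $\mu\in\C$. For $z_i\ne0$ put $\zeta_i=z_i^2/|z_i|^2$. Equation (\ref{mult}) becomes $\bar z_i^3=\lambda z_i+\mu\bar z_i$, or
\begin{equation}\label{zeta}
|z_i|^2=\zeta_i(\lambda\zeta_i+\mu).
\end{equation}

We claim that $|\mu|<|\lambda|$ for every Auerbach basis once $\varepsilon$ is small. Otherwise take a convergent sequence of counterexamples with $\varepsilon\to0$. The limit basis is orthonormal, so its $z_i$ span $W$ and $\sum z_i^2=0$. Since they span, $\lambda$ and $\mu$ converge too, and the limits are not both zero. Multiply (\ref{zeta}) by $\bar\zeta_i$ and average over the nonzero $z_i$. We find that $-\mu$ is $\lambda$ times the mean of the $\zeta_i$. These unimodular numbers are not all equal, so $|\mu|<|\lambda|$ in the limit. This is a contradiction.

When $|\mu|<|\lambda|$, the argument of $\zeta(\lambda\zeta+\mu)$ increases strictly, by $4\pi$ in total, as $\zeta$ goes around the unit circle. Hence this expression is positive for exactly two values of $\zeta$. By (\ref{zeta}), after changing signs, the nonzero $z_i$ take just two values $u$ and $v$. These are linearly independent over $\R$. Let $a_1\ge a_2\ge1$ be their multiplicities. Then (\ref{frame}) says that $u,v$ are biorthogonal to the appropriate multiples of $u+g(u)$ and $v+g(v)$, that is,
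\begin{align*}
a_1(|u|^2+2\varepsilon\re u^4)&=1+\varepsilon\re u^4, &\re(\bar uv)+2\varepsilon\re(u^3v)&=0,\\
a_2(|v|^2+2\varepsilon\re v^4)&=1+\varepsilon\re v^4, &\re(u^3v-uv^3)&=0.
\end{align*}
Put $u=\rho_1e^{i\theta}$ and $v=\rho_2e^{i(\theta+\varphi)}$. For $\varepsilon=0$ the equations give successively
$$\rho_1^2=1/a_1,\qquad\rho_2^2=1/a_2,\qquad\cos\varphi=0,\qquad\rho_1\rho_2(\rho_1^2+\rho_2^2)\sin4\theta=0.$$
There are $16$ solutions. At each of them the Jacobian is triangular with nonzero diagonal. By compactness and the implicit function theorem, for small $\varepsilon$ there are at most $16$ solutions with $|u|,|v|\le2$.

The maps $(u,v)\mapsto(iu,iv)$ and $(u,v)\mapsto(u,-v)$ generate a group of order $8$ acting freely on the solutions. The first comes from an isometry and the second from changing signs of basis vectors. So each pair $(a_1,a_2)$ accounts for at most two classes, and $N(X)\le2\lfloor n^2/4\rfloor$.

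In particular $X$ has finite type. Its maximal rotation block contains $R$ and is invariant under multiplication by $i$ on $W$, so it is $R$ or $X$. It is not $X$, because the unit sphere has the plane section $s^2+t^2+\varepsilon t^4=1$, which is not an ellipse. Thus $X$ is not a space of revolution, and (\ref{two}) gives the opposite inequality. This proves Theorem \ref{main}, 3).
\end{example}

\section{Summary}

The table gives the smallest number of isometry classes of Auerbach bases in dimension $n$.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|c|c|}
\hline
 & lower bound & example\\
\hline
not Euclidean, real or complex & $n$ & $n$\\
\hline
not of revolution, real, $n\ge n_0$ & $\frac12(n-2)(n-3)+2$ & $\lfloor n^2/2\rfloor$\\
\hline
\end{tabular}
\end{center}
\medskip

We have not determined the exact minimum in the second row, nor its complex counterpart. Apart from the real plane, our extremal spaces have infinitely many Auerbach bases before isometric ones are identified. They therefore do not decide whether the bound of \cite{WW} is optimal in its original count.

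\section{Appendix}

\begin{proof}[Proof of Theorem \ref{LS}]
The generalized gradient is upper semicontinuous with compact convex values. A partition of unity thus gives a vector field on the complement of the critical set along which $\Phi$ increases at a locally uniform rate. Its flow yields the deformation lemma for locally Lipschitz functions \cite{Ch}: if $U$ is a neighbourhood of the critical set at level $c$, then for small $\delta>0$ the set $\{\Phi>c-\delta\}$ can be deformed in $M$ into $\{\Phi>c+\delta\}\cup U$. When $c$ is not a critical value one can take $U=\emptyset$.

We show by induction on $j$ that $\alpha_1\cdots\alpha_j$ vanishes on $\{\Phi>c\}$ for every $c>c_{j+1}$, where $c_{l+1}=-\infty$. For $j=0$ these sets are empty. Let $U_j$ be a tubular neighbourhood of $C_j$. The class $\alpha_j$ vanishes on $U_j$, and by induction $\alpha_1\cdots\alpha_{j-1}$ vanishes on $\{\Phi>c_j+\delta\}$. Their product vanishes on the union of these two open sets, hence on $\{\Phi>c_j-\delta\}$. Deforming through the regular levels completes the inductive step.

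So $\alpha_1\cdots\alpha_l$ vanishes on every compact subset of $M$. Since the coefficients form a field, it is zero.
\end{proof}

\end{document}
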